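\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Ma}{{\mathbb M}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\un}{{\mathbf 1}}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\qd}{\hfill$\Box$\medskip}

\begin{document}

\title{A direct proof of the noncommutative Rosenthal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Rosenthal inequality of Junge and Xu for
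independent and order independent variables in Haagerup $L_p$-spaces,
$2\le p<\infty$. The summands are exchanged, one at a time, for matrix
entries built from their variances. The cost of an exchange is controlled by
a two-point inequality, which comes from the parallelogram law. The argument
needs no Khintchine or Burkholder-Gundy inequality, no interpolation and no
iteration on $p$. It gives constants of the optimal order $p/\log p$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction and preliminaries}

Rosenthal's inequality \cite{Ro} determines, up to constants, the $p$-th
moment of a sum of independent centered random variables from their second
and $p$-th moments. Junge and Xu \cite[Theorem 2.1]{JX2} extended it to
arbitrary noncommutative $L_p$-spaces. Let $2\le p<\infty$, let $\E$ be a
conditional expectation, and let $x=(x_k)$ be a finite sequence in $L_p(\M)$
with $\E(x_k)=0$. Put
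\[
 \sigma(x)=\max\Big\{\big\|\sum_k\E(x_k^*x_k)\big\|_{p/2}^{1/2}\,,\;
 \big\|\sum_k\E(x_kx_k^*)\big\|_{p/2}^{1/2}\Big\},\qquad
 \delta(x)=\big(\sum_k\|x_k\|_p^p\big)^{1/p}.
\]
Their theorem asserts that
\begin{equation}\label{JX}
 \frac12\max\{\sigma(x),\delta(x)\}\le\big\|\sum_kx_k\big\|_p
 \le c_p\max\{\sigma(x),\delta(x)\},
\end{equation}
with $c_p=O(p)$ if the $x_k$ are independent with respect to $\E$, and with
$c_p=O(p^2)$ if they are only order independent. The aim of this note is an
elementary proof of both statements.

\smallskip

The proof in \cite{JX2} passes from $p$ to $2p$. Each step uses an
interpolation lemma from \cite{JX1}, together with the noncommutative
Khintchine inequality \cite{LPP} or, for order independence, the
noncommutative Burkholder-Gundy inequality \cite{PX,JX1}. Junge and Zeng
\cite{JZ} refined this iteration and obtained the constants $\sqrt p$ for
$\sigma(x)$ and $p$ for $\delta(x)$, for fully independent variables and a
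trace. For classically independent random matrices there is a direct approach
by exchangeable pairs \cite{MJCFT}; see also \cite[Appendix B]{Tr}. A second
line of work treats general martingales by means of Cuculescu projections. It
includes the weak type estimates of Randrianantoanina \cite{Ra}, which give
$c_p=O(p)$, and the good-$\lambda$ method of Jiao, Os\c{e}kowski and Wu
\cite{JOW}. Recently Jiao, Os\c{e}kowski, Wu and Zuo \cite{JOWZ} reached the
order $p/\log p$ for martingales in finite von Neumann algebras, combining the
triple Golden-Thompson inequality with stopped approximations at all dyadic
scales. This order is optimal already for scalar variables \cite{JSZ}.

\smallskip

The proof below uses none of these results. It rests on two observations.
First, for selfadjoint $y$ and a centered selfadjoint increment $d$, the
difference $\|y+d\|_p^p-\|y\|_p^p$ is comparable to $\tr(|y|^{p-2}d^2)$, up to
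a multiple of $\|d\|_p^p$. The lower bound is H\"older's inequality. The upper
bound holds because $\|y\|_p^p$ is, up to a constant, a squared Hilbertian
distance from $y$ to a unit ball. Second, $\tr(|y|^{p-2}d^2)$ depends on $d$
only through its conditional variance. We may therefore exchange each $x_k$
for any centered variable of sufficiently larger variance, and we choose one
that lives in a new row and column of a matrix. After all exchanges the norm
can be computed exactly. This gives \eqref{JX} with $c_p\le 33\,p/\log p$ for
both notions of independence, including the type III case.
Section~\ref{indep} recalls these notions, section~\ref{trace} contains the
first observation, and section~\ref{main} the second.

\smallskip

Several ingredients have precedents. Exchanging summands one at a time is
Lindeberg's method \cite{Li}; Boedihardjo \cite{Bo} applied it to moments of
random matrices, with scalar substitutes. Estimating a squared excess over a
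level in $L_2$ is also the idea behind the inequalities of \cite{JOW}, and our
bound for the corners of an operator is the elementary one recorded in
\cite[Lemma 2.1]{JOWZ}. The passage from a two-point inequality to a
martingale inequality follows Pisier \cite{Pi}; see also \cite{RX}. For
matrices, Hein\"avaara's theorem \cite{He} offers another, much deeper, way of
deriving two-point inequalities from scalar ones. We are not aware of an
earlier occurrence of the proof of Proposition~\ref{upper} or of the
substitutes used in section~\ref{main}.

\smallskip

We close the introduction with the standard facts that will be used; see
\cite{Ha} and \cite[Chapter II]{Te}. Let $\M$ be a von Neumann algebra with a
normal faithful state $\f$. Let $\R$ be the crossed product of $\M$ by the
modular group of $\f$, with dual action $(\theta_s)$ and canonical trace
$\tau$. The space $L_p(\M)$ consists of the $\tau$-measurable operators $x$
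with $\theta_s(x)=e^{-s/p}x$ for all $s$. Its norm is given by
$\|x\|_p^p=\tr(|x|^p)$, where $\tr$ is the tracial functional on $L_1(\M)$,
and H\"older's inequality holds. By construction, a positive $h\in L_1(\M)$ is
the density with respect to $\tau$ of the weight dual to $\tr(h\,\cdot)$. Thus
\begin{equation}\label{dual}
 \tau(a^{1/2}ha^{1/2})=\tr\Big(h\int_\rz\theta_s(a)\,ds\Big)
\end{equation}
for every positive $a\in\R$ for which the integral is bounded. The
distribution function $\lambda_t(x)=\tau\big(\un_{(t,\infty)}(|x|)\big)$
satisfies
\begin{equation}\label{distr}
 \lambda_t(x)=t^{-p}\|x\|_p^p\,,\qquad x\in L_p(\M),\ t>0.
\end{equation}
For arbitrary $\tau$-measurable operators one has
$\lambda_{s+t}(a+b)\le\lambda_s(a)+\lambda_t(b)$. We write
\[
 \|a\|_\tau^2=\tau(a^*a)=\int_0^\infty 2t\,\lambda_t(a)\,dt
\]
for the square of the norm of the Hilbert space $L_2(\R,\tau)$. The lower
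estimate in \eqref{JX} will use Clarkson's inequality \cite[Section 5]{FK}:
\begin{equation}\label{clarkson}
 \|a+b\|_p^p+\|a-b\|_p^p\le2^{p-1}\big(\|a\|_p^p+\|b\|_p^p\big),
 \qquad a,b\in L_p(\M),\ 2\le p<\infty.
\end{equation}

All subalgebras will be unital von Neumann subalgebras invariant under the
modular group of $\f$. Such a subalgebra $\N$ is the range of a unique
$\f$-preserving conditional expectation $\E$, and $L_p(\N)$ is a subspace of
$L_p(\M)$. Let $D\in L_1(\M)$ be the density of $\f$. For $1\le p<\infty$ the
set $\N D^{1/p}$ is dense in $L_p(\N)$, and $aD^{1/p}\mapsto\E(a)D^{1/p}$
extends to a positive contractive projection from $L_p(\M)$ onto $L_p(\N)$,
again denoted by $\E$. Moreover $\tr\circ\E=\tr$, and $\E(ax)=a\E(x)$ for
$a\in L_r(\N)$ and $x\in L_p(\M)$ with $1/r+1/p\le1$; see
\cite[Section 5]{HJX}. Finally, $L_p(\Ma_m(\M))$ is the space of $m\times m$
matrices over $L_p(\M)$. On such matrices conditional expectations act
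entrywise, and $\tr$ is the sum of the traces of the diagonal entries.

\section{Independence}\label{indep}

The following definitions are those of \cite{JX2}. Let $\N$ and
$\A_1,\dots,\A_n$ be subalgebras of $\M$ with $\N\subset\A_k$ for all $k$, and
let $\E$ be the conditional expectation onto $\N$. Put $\M_0=\N$ and let
$\M_k$ be generated by $\A_1,\dots,\A_k$. Denote the conditional expectation
onto $\M_k$ by $\E_k$.
\begin{enumerate}[(I)]
\item The $\A_k$ are \emph{independent} if $\E(ab)=\E(a)\E(b)$ whenever
$a\in\A_k$ and $b$ belongs to the von Neumann algebra generated by the $\A_j$
with $j\ne k$.
\item The $\A_k$ are \emph{order independent} if $\E_{k-1}=\E$ on $\A_k$ for
every $k$.
\end{enumerate}
A sequence $(x_k)$ is called (order) independent with respect to $\E$ if
$x_k\in L_p(\A_k)$ for some (order) independent family $(\A_k)$.

\begin{lemma}\label{order}
Under either {\rm(I)} or {\rm(II)}, $\E_{k-1}=\E$ on $L_q(\A_k)$ for
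$1\le q<\infty$. In particular, {\rm(I)} implies {\rm(II)}.
\end{lemma}

\pf Assume (I). For $a\in\A_k$ and $b\in\M_{k-1}$ we have
$\f(ab)=\f(\E(a)\E(b))=\f(\E(a)b)$. Since $\E(a)\in\M_{k-1}$, this means that
$\E_{k-1}(a)=\E(a)$, which is (II). From (II) the assertion follows by the
density of $\A_kD^{1/q}$. \qd

\section{Two trace inequalities}\label{trace}

Throughout this section $2<p<\infty$, and $y,d\in L_p(\M)$ are selfadjoint.
We first express the quantities of interest through the trace $\tau$. Set
\[
 \Phi(y)=\tau\big((|y|-1)_+^2\big).
\]

\begin{lemma}\label{formulas}
\begin{enumerate}[\rm(i)]
\item We have $\Phi(y)=\frac{2}{(p-1)(p-2)}\,\|y\|_p^p$, and
$\Phi(y)\le\|y-z\|_\tau^2$ for every contraction $z\in\R$.
\item If $t>0$ and $P=\un_{(t,\infty)}(|y|)$, then
$\|Pd\|_\tau^2=\frac{p}{p-2}\,t^{2-p}\,\tr(|y|^{p-2}d^2)$.
\end{enumerate}
\end{lemma}

\pf (i) We have $\Phi(y)=\int_0^\infty2t\,\lambda_{1+t}(y)\,dt$. The formula
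now follows from \eqref{distr}, and the inequality from
$\lambda_{1+t}(y)\le\lambda_1(z)+\lambda_t(y-z)=\lambda_t(y-z)$.

(ii) Apply \eqref{dual} to $h=|y|^{p/2-1}d^2|y|^{p/2-1}$ and $a=g(|y|)$, where
$g(r)=r^{2-p}\un_{(t,\infty)}(r)$. The left side is
$\tau(Pd^2P)=\|Pd\|_\tau^2$. On the right side,
$\theta_s(a)=g(e^{-s/p}|y|)$, and for every $r>0$
\[
 \int_\rz g(e^{-s/p}r)\,ds=p\int_t^\infty v^{1-p}\,dv=\frac{p}{p-2}\,t^{2-p}.
\]
So $\int\theta_s(a)\,ds$ is this constant times the support projection of $y$,
which acts as the identity on $h$. \qd

The next inequality is the main step.

\begin{prop}\label{upper}
For every $0<\eps<1$,
\[
 \|y+d\|_p^p+\|y-d\|_p^p\le2\|y\|_p^p
 +p(p-1)\Big[2(1-\eps)^{2-p}\,\tr(|y|^{p-2}d^2)+\eps^{2-p}\,\|d\|_p^p\Big].
\]
\end{prop}

\pf We construct contractions close to $y\pm d$. Let
\[
 u={\rm sgn}(y)(|y|-1)_+\,,\qquad P=\un_{(1-\eps,\infty)}(|y|),\qquad
 Q=1-P,\qquad d_0=d\,\un_{[0,\eps]}(|d|).
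\]
Thus $y-u$ is the truncation of $y$ to $[-1,1]$, and $\|u\|_\tau^2=\Phi(y)$.
The operators
\[
 z_\pm=y-u\pm Qd_0Q
\]
commute with $P$. They are contractions, because $Pz_\pm=P(y-u)$ has norm at
most $1$ and $Qz_\pm=Qy\pm Qd_0Q$ has norm at most $(1-\eps)+\eps$. Moreover
$y\pm d-z_\pm=u\pm r$, where
\[
 r=d-Qd_0Q=Pd+QdP+Q(d-d_0)Q.
\]
The last three terms are orthogonal in $L_2(\R,\tau)$, so
$\|r\|_\tau^2\le2\|Pd\|_\tau^2+\|d-d_0\|_\tau^2$. By Lemma~\ref{formulas} (i)
and the parallelogram law,
\[
 \Phi(y+d)+\Phi(y-d)\le\|u+r\|_\tau^2+\|u-r\|_\tau^2
 \le2\Phi(y)+4\|Pd\|_\tau^2+2\|d-d_0\|_\tau^2\,.
\]
Lemma~\ref{formulas} (ii), applied to the pairs $(y,d)$ and $(d,d)$, gives
\[
 \|Pd\|_\tau^2=\frac{p}{p-2}(1-\eps)^{2-p}\,\tr(|y|^{p-2}d^2),\qquad
 \|d-d_0\|_\tau^2=\frac{p}{p-2}\,\eps^{2-p}\,\|d\|_p^p\,.
\]
Inserting these values and multiplying by $(p-1)(p-2)/2$ finishes the proof.
\qd

The same quadratic term appears in a lower bound.

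\begin{lemma}\label{lower}
If $\tr(|y|^{p-2}yd)=0$, then
$\|y+d\|_p^p\ge\|y\|_p^p+\frac p2\,\tr(|y|^{p-2}d^2)$.
\end{lemma}

\pf Expand the square and use the inequalities of H\"older and Young:
\[
 \|y\|_p^p+\tr(|y|^{p-2}d^2)=\tr\big(|y|^{p-2}(y+d)^2\big)
 \le\Big(1-\frac2p\Big)\|y\|_p^p+\frac2p\,\|y+d\|_p^p\,.
\]
Rearranging gives the assertion. \qd

\section{The Rosenthal inequality for $p\ge2$}\label{main}

We can now prove \eqref{JX}. The statement below contains both parts of
\cite[Theorem 2.1]{JX2}.

\begin{theorem}\label{ros}
Let $2\le p<\infty$, and let $x_1,\dots,x_n\in L_p(\M)$ be independent or
order independent with respect to $\E$, with $\E(x_k)=0$. Then for every
$0<\eps<1$
\begin{equation}\label{general}
 \frac12\max\{\sigma(x),\delta(x)\}\le\big\|\sum_kx_k\big\|_p
 \le\frac{6\sqrt p}{(1-\eps)^{p/2}}\,\sigma(x)+\frac6\eps\,\delta(x).
\end{equation}
In particular,
\begin{equation}\label{special}
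 \big\|\sum_kx_k\big\|_p\le12\sqrt p\,\sigma(x)+6p\,\delta(x)
 \quad\mbox{and}\quad
 \big\|\sum_kx_k\big\|_p\le\frac{33\,p}{\log p}\max\{\sigma(x),\delta(x)\}.
\end{equation}
\end{theorem}

\pf Put $S_0=0$ and $S_k=x_1+\dots+x_k\in L_p(\M_k)$. By Lemma~\ref{order},
$\E_{k-1}(x_k)=0$.

\smallskip

\emph{Lower estimate.} For $j<k$ we have
$\E(x_j^*x_k)=\E(x_j^*\E_{k-1}(x_k))=0$. Hence
$\sum_k\E(x_k^*x_k)=\E(S_n^*S_n)$, and likewise for the adjoints. This gives
$\sigma(x)\le\|S_n\|_p$. Next, $\|S_k+S_{k-1}\|_p\ge2\|S_{k-1}\|_p$ because
$\E_{k-1}$ is contractive. Thus \eqref{clarkson} with $a=S_k$ and $b=S_{k-1}$
yields
\[
 \|x_k\|_p^p\le2^{p-1}\big(\|S_k\|_p^p-\|S_{k-1}\|_p^p\big).
\]
Summing over $k$, we obtain $\delta(x)\le2\|S_n\|_p$.

\smallskip

\emph{Upper estimate.} For $p=2$ the orthogonality just proved gives
$\|S_n\|_2=\delta(x)$, so let $p>2$. Suppose first that the $x_k$ are
selfadjoint. By Lemma~\ref{order},
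\[
 v_k:=\E_{k-1}(x_k^2)=\E(x_k^2)\in L_{p/2}(\N).
\]
Let $(e_{ij})_{0\le i,j\le n}$ be the matrix units of $\Ma_{n+1}$ and let
$\kappa=4p(1-\eps)^{-p}$. The substitute for $x_k$ is
\[
 W_k=(\kappa v_k)^{1/2}\ten(e_{0k}+e_{k0})\in L_p(\Ma_{n+1}(\N)).
\]
Define
\[
 Z_k=S_k\ten e_{00}+\sum_{j>k}W_j\,,\qquad
 Y_k=S_{k-1}\ten e_{00}+\sum_{j>k}W_j\,.
\]
These are selfadjoint, and
\[
 Z_k=Y_k+x_k\ten e_{00}\,,\qquad Z_{k-1}=Y_k+W_k\,,\qquad 1\le k\le n.
\]
The entries of $Y_k$ lie in $L_p(\M_{k-1})$. So the $(0,0)$ entry $b_k$ of
$|Y_k|^{p-2}$ is a positive element of $L_{p/(p-2)}(\M_{k-1})$, and
\[
 \tr\big(|Y_k|^{p-2}(x_k^2\ten e_{00})\big)=\tr(b_kx_k^2)=\tr(b_kv_k)\ge0.
\]
Also $\|Y_k-x_k\ten e_{00}\|_p\ge\|Y_k\|_p$, as we see by applying $\E_{k-1}$.
Therefore Proposition~\ref{upper}, with $y=Y_k$ and $d=x_k\ten e_{00}$, implies
\begin{equation}\label{step1}
 \|Z_k\|_p^p\le\|Y_k\|_p^p+\frac{p\kappa}2\,\tr(b_kv_k)
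 +p^2\eps^{-p}\|x_k\|_p^p\,.
\end{equation}
On the other hand, the $k$-th row and column of $Y_k$ vanish, and so do those
of $|Y_k|^{p-2}$ and $|Y_k|^{p-2}Y_k$. Since
$W_k^2=\kappa v_k\ten(e_{00}+e_{kk})$, it follows that
\[
 \tr(|Y_k|^{p-2}Y_kW_k)=0,\qquad \tr(|Y_k|^{p-2}W_k^2)=\kappa\,\tr(b_kv_k).
\]
Lemma~\ref{lower} then gives
\begin{equation}\label{step2}
 \|Z_{k-1}\|_p^p\ge\|Y_k\|_p^p+\frac{p\kappa}2\,\tr(b_kv_k).
\end{equation}
Comparing \eqref{step1} with \eqref{step2} and summing over $k$, we get
\[
 \|S_n\|_p^p=\|Z_n\|_p^p\le\|Z_0\|_p^p+p^2\eps^{-p}\,\delta(x)^p.
\]
Now $Z_0=\rho+\rho^*$ for the row $\rho=\sum_k(\kappa v_k)^{1/2}\ten e_{0k}$.
As $\rho^2=0$, the operator $Z_0^2$ is the sum of $\rho\rho^*$ and
$\rho^*\rho$, which have orthogonal supports. Hence
\[
 \|Z_0\|_p^p=2\|\rho\rho^*\|_{p/2}^{p/2}
 =2\,\big\|\kappa\sum_kv_k\big\|_{p/2}^{p/2}=2\kappa^{p/2}\sigma(x)^p.
\]
Take $p$-th roots and note that $2^{1+1/p}\le3$ and $p^{2/p}\le3$. This proves
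the upper estimate in \eqref{general} for selfadjoint variables, with $3$ in
place of $6$.

In general, write $x_k=x_k'+ix_k''$ with $x_k',x_k''\in L_p(\A_k)$ selfadjoint.
Both parts are centered and have norm at most $\|x_k\|_p$. The identity
$(x_k')^2+(x_k'')^2=\frac12(x_k^*x_k+x_kx_k^*)$ shows that $\sigma(x')$ and
$\sigma(x'')$ are at most $\sigma(x)$. The triangle inequality completes the
proof of \eqref{general}.

\smallskip

\emph{Choice of $\eps$.} For $\eps=1/p$ we have $(1-\eps)^{-p/2}\le2$, which
gives the first inequality in \eqref{special}. For $\eps=(\log p)/(4p)$ we have
$\eps\le1/2$, so $(1-\eps)^{-p/2}\le e^{\eps p}=p^{1/4}$. Since
$6p^{3/4}\le9p/\log p$ and $6/\eps=24p/\log p$, the second one follows. \qd

\begin{rem}{\rm
If $\f$ is a trace, the crossed product can be avoided. Work in $(\M,\f)$ with
the ball of radius $t$, and truncate $y$ and $d$ at the levels $(1-\eps)t$ and
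$\eps t$. The construction in the proof of Proposition~\ref{upper} then bounds
$\f\big((|y+d|-t)_+^2\big)+\f\big((|y-d|-t)_+^2\big)$, and integration against
$t^{p-3}\,dt$ gives the proposition. In Haagerup's spaces this integration is
already built into $\tau$.
}\end{rem}

\begin{rem}{\rm
The orders in \eqref{special} are those obtained in the tracial case in
\cite{JZ} and \cite{JOWZ}, respectively. Here they come from a single
inequality with a free parameter, as in the classical theory; compare
\cite{Pin}. Independence entered only through the relations
$\E_{k-1}(x_k)=0$ and $v_k\in L_{p/2}(\N)$. The second one is needed because
$Y_k$ contains the variances of the future summands. Thus the argument does
not cover the Burkholder inequality for general martingales.
}\end{rem}

\begin{rem}{\rm
The version for $1<p<2$, \cite[Theorem 3.2]{JX2}, is deduced there from the
upper estimate in \eqref{JX} by duality. That deduction applies without change
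to Theorem~\ref{ros} and gives a constant of order $p'/\log p'$, where $p'$ is
the conjugate index.
}\end{rem}

\begin{thebibliography}{MJCFT}

\bibitem[Bo]{Bo} M.~Boedihardjo.
Maximum moments of sum of independent random matrices.
arXiv:1510.01623.

\bibitem[FK]{FK} T.~Fack, H.~Kosaki.
Generalized $s$-numbers of $\tau$-measurable operators.
{\em Pacific J. Math.}, 123:269--300, 1986.

\bibitem[Ha]{Ha} U.~Haagerup.
$L^p$-spaces associated with an arbitrary von Neumann algebra.
{\em Colloq. Internat. CNRS}, 274:175--184, 1979.

\bibitem[HJX]{HJX} U.~Haagerup, M.~Junge, Q.~Xu.
A reduction method for noncommutative $L_p$-spaces and applications.
{\em Trans. Amer. Math. Soc.}, 362:2125--2165, 2010.

\bibitem[He]{He} O.~Hein\"avaara.
Tracial joint spectral measures.
arXiv:2310.03227.

\bibitem[JOW]{JOW} Y.~Jiao, A.~Os\c{e}kowski, L.~Wu.
Noncommutative good-$\lambda$ inequalities.
{\em J. Eur. Math. Soc.}, doi:10.4171/JEMS/1644; arXiv:1805.07057.

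\bibitem[JOWZ]{JOWZ} Y.~Jiao, A.~Os\c{e}kowski, L.~Wu, Y.~Zuo.
Best constants in noncommutative Burkholder inequalities.
arXiv:2609.30600.

\bibitem[JSZ]{JSZ} W.~B.~Johnson, G.~Schechtman, J.~Zinn.
Best constants in moment inequalities for linear combinations of independent
and exchangeable random variables.
{\em Ann. Probab.}, 13:234--253, 1985.

\bibitem[JX1]{JX1} M.~Junge, Q.~Xu.
Noncommutative Burkholder/Rosenthal inequalities.
{\em Ann. Probab.}, 31:948--995, 2003.

\bibitem[JX2]{JX2} M.~Junge, Q.~Xu.
Noncommutative Burkholder/Rosenthal inequalities II: applications.
{\em Israel J. Math.}, 167:227--282, 2008; arXiv:0705.1952.

\bibitem[JZ]{JZ} M.~Junge, Q.~Zeng.
Noncommutative Bennett and Rosenthal inequalities.
{\em Ann. Probab.}, 41:4287--4316, 2013.

\bibitem[Li]{Li} J.~W.~Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung.
{\em Math. Z.}, 15:211--225, 1922.

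\bibitem[LPP]{LPP} F.~Lust-Piquard, G.~Pisier.
Noncommutative Khintchine and Paley inequalities.
{\em Ark. Mat.}, 29:241--260, 1991.

\bibitem[MJCFT]{MJCFT} L.~Mackey, M.~I.~Jordan, R.~Y.~Chen, B.~Farrell,
J.~A.~Tropp.
Matrix concentration inequalities via the method of exchangeable pairs.
{\em Ann. Probab.}, 42:906--945, 2014.

\bibitem[Pin]{Pin} I.~Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
{\em Ann. Probab.}, 22:1679--1706, 1994.

\bibitem[Pis]{Pi} G.~Pisier.
Martingales with values in uniformly convex spaces.
{\em Israel J. Math.}, 20:326--350, 1975.

\bibitem[PX]{PX} G.~Pisier, Q.~Xu.
Non-commutative martingale inequalities.
{\em Comm. Math. Phys.}, 189:667--698, 1997.

\bibitem[Ra]{Ra} N.~Randrianantoanina.
Conditioned square functions for noncommutative martingales.
{\em Ann. Probab.}, 35:1039--1070, 2007.

\bibitem[RX]{RX} \'E.~Ricard, Q.~Xu.
A noncommutative martingale convexity inequality.
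{\em Ann. Probab.}, 44:867--882, 2016.

\bibitem[Ro]{Ro} H.~P.~Rosenthal.
On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random
variables.
{\em Israel J. Math.}, 8:273--303, 1970.

\bibitem[Te]{Te} M.~Terp.
{\em $L^p$ spaces associated with von Neumann algebras}.
Notes, Copenhagen University, 1981.

\bibitem[Tr]{Tr} J.~A.~Tropp.
Universality laws for random matrices via exchangeable counterparts.
arXiv:2603.05803.

\end{thebibliography}

\end{document}
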